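\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Sums of many dilates in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of $\Z^d$ with full affine span, and let $\lambda_1,\dots,\lambda_k$ be positive integers with distinct subset sums. We prove
$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq\Big(\sum_{\emptyset\ne S\subset\{1,\dots,k\}}(d-1)^{k-|S|}\frac{\sum_{i\in S}|\lambda_i|}{\gcd(\lambda_i:i\in S)}\Big)|A|-O(1),$$
which is sharp up to the additive constant. The same holds for coefficients of either sign outside a hypersurface. For arbitrary positive coefficients we obtain an explicit sharp bound when $d$ is large in terms of $k$, and we characterize the optimal multiplicative constant for every $d$.
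\end{abstract}

\section{Introduction}

For $A,B\subset\Z^d$ and a number $q$, write
$$A+B=\{a+b:a\in A,\ b\in B\},\qquad q\cdot A=\{qa:a\in A\},$$
and let $hA$ be the sum of $h$ copies of $A$. The {\em rank} of $A$ is the dimension of its affine span. Fix $k\geq2$ and nonzero integers $\lambda_1,\dots,\lambda_k$. For nonempty $S\subset[k]=\{1,\dots,k\}$ put
$$\Lambda_S(A)=\sum_{i\in S}\lambda_i\cdot A,\quad \lambda(S)=\sum_{i\in S}\lambda_i,\quad g_S=\gcd_{i\in S}\lambda_i,\quad n_S=\frac1{g_S}\sum_{i\in S}|\lambda_i|.$$
We abbreviate $\Lambda=\Lambda_{[k]}$ and $\sigma=\lambda([k])$. Implied constants may depend on $d$ and $\lambda=(\lambda_1,\dots,\lambda_k)$. Building on work of Bukh \cite{Bu} and of Balog and Shakan \cite{BS1}, Shakan settled the one dimensional problem up to an additive constant.

\begin{thm}\label{Sh}\cite{Sh} Every finite $P\subset\Z$ satisfies $|\Lambda_S(P)|\geq n_S|P|-O(1)$.
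\end{thm}

For $A$ of rank $d\geq2$ and an integer $|q|>1$, Balog and Shakan \cite{BS2} proved that $|A+q\cdot A|\geq(|q|+d+1)|A|-O(1)$, and they conjectured that the right coefficient is $|q|+2d-1$. Mudgal \cite{Mu} showed that $|p\cdot A+q\cdot A|\geq(p+q+2d-2)|A|-O(|A|^{1-\varepsilon})$ for distinct coprime positive $p,q$ and some $\varepsilon>0$. The conjecture itself was proved by Huicochea.

\begin{thm}\label{Hu}\cite{Hu} If $A\subset\Z^d$ is finite of rank $d$ and $|q|>1$ is an integer, then
$$|A+q\cdot A|\geq(|q|+2d-1)|A|-O(1).$$
\end{thm}

Our aim is to find the corresponding sharp bound for any number of dilates. For $k\geq3$ and $d\geq2$, the only sharp result we know of is that of Matolcsi and Ruzsa \cite{MR}, in which all the $\lambda_i$ equal $1$. The recent work on sums of linear transformations \cite{CL2,Ya} concerns irreducible families, so it does not apply to scalars when $d\geq2$.

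From now on $d\geq2$. Suppose that the $\lambda_i$ are positive. The {\em type} of an ordered partition $(S_1,\dots,S_d)$ of $[k]$, with empty parts allowed, is the vector $t=(\lambda(S_1),\dots,\lambda(S_d))$. Let $\cT$ be the set of types with $t_1>0$, and let $\cF_t$ be the family of first parts $S_1$ of the partitions of type $t$. Define
\begin{equation}\label{c}
c(\lambda,d)=\sum_{t\in\cT}\#\{1\leq z\leq t_1:\ g_S\mid z\text{ for some }S\in\cF_t\}.
\end{equation}
When the $\lambda_i$ have distinct subset sums, this is simply
\begin{equation}\label{cdist}
c(\lambda,d)=\sum_{\emptyset\neq S\subset[k]}(d-1)^{k-|S|}n_S.
\end{equation}
We can now state our main result.

\begin{thm}\label{main}
Let $\lambda_1,\dots,\lambda_k$ be positive integers. Assume one of the following.
\begin{itemize}
\item[(i)] Whenever $\lambda(S)=\lambda(S')$, one of $g_S$, $g_{S'}$ divides the other.
\item[(ii)] $d\geq d_0(k)$, where $d_0(k)$ depends on $k$ alone.
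\end{itemize}
Then every finite $A\subset\Z^d$ of rank $d$ satisfies
$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq c(\lambda,d)|A|-O(1).$$
\end{thm}

Condition (i) always holds for $k\leq3$. It also holds if the $\lambda_i$ have distinct subset sums, are pairwise coprime, or form a chain under divisibility. For instance,
$$|A+2\cdot A+4\cdot A|\geq(3d^2+5d-1)|A|-O(1).$$
For $k=2$ we obtain Mudgal's bound with error $O(1)$.

To see that the theorem is sharp, put $F_t(P)=\bigcup_{S\in\cF_t}\Lambda_S(P)$. For finite $P\subset\Z$ and periodic $Q\subset\Z$ define
$$\phi(P)=\sum_{t\in\cT}|F_t(P)|,\qquad\Phi(Q)=\sum_{t\in\cT}t_1\,\delta(F_t(Q)),$$
where $\delta$ denotes density. Thus $c(\lambda,d)=\Phi(\Z)$. Take $Q\neq\emptyset$, $P=Q\cap[0,N]$ and $A_N=\{xe_1:x\in P\}\cup\{e_2,\dots,e_d\}$, where the $e_i$ are the standard basis vectors. Since $F_t(P)\subset F_t(Q)\cap[0,t_1N]$, we have
\begin{equation}\label{example}
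|\Lambda(A_N)|=\phi(P)+O(1)\leq\frac{\Phi(Q)}{\delta(Q)}|A_N|+O_Q(1).
\end{equation}
The choice $Q=\Z$, which is the example of \cite{BS2}, shows that $c(\lambda,d)$ cannot be increased.

Without any hypothesis, one of these examples is still asymptotically optimal. By a {\em set of multiples} we mean $Q=\bigcup_{b\in B}b\Z$, where $B$ is a finite nonempty set of positive integers.

\begin{thm}\label{all}
Let $\lambda_1,\dots,\lambda_k$ be any positive integers. The ratio $\Phi(Q)/\delta(Q)$ attains a minimum $\gamma(\lambda,d)$ over sets of multiples, and every finite $A\subset\Z^d$ of rank $d$ satisfies
$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq\gamma(\lambda,d)|A|-o(|A|).$$
\end{thm}

By \eqref{example}, the rational number $\gamma(\lambda,d)$ is the best possible coefficient. We can also treat almost all coefficients of mixed sign.

\begin{thm}\label{signs}
For all $k$ and $d$ there is a nonzero polynomial $\Pi$ in $k$ variables with the following property. If $\lambda\in\Z^k$ and $\Pi(\lambda)\neq0$, then every finite $A\subset\Z^d$ of rank $d$ satisfies
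$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq\Big(\sum_{\emptyset\neq S\subset[k]}(d-1)^{k-|S|}n_S\Big)|A|-O(1).$$
\end{thm}

This is again sharp for $A_N$ with $Q=\Z$, because $|\Lambda_S(\{0,\dots,N\})|\leq n_SN+1$. With mixed signs that example is not always optimal: for $A-A$ it gives the coefficient $2d$, while Conlon and Lim \cite{CL1} showed that the truth is $2d-2+\frac1{d-1}$. We do not compute $\Pi$, so we do not recover Theorem \ref{Hu} for every negative $q$. For positive coefficients we expect no exceptions.

\begin{conj} Theorem \ref{main} holds without assuming (i) or (ii).
\end{conj}

We have not proved this. The cases left open have $k\geq4$ and $d<d_0(k)$, and for them we have only Theorem \ref{all}.

Several ingredients come from earlier work. Covering $A$ by parallel lines through Freiman's theorem follows \cite{Mu}, and the decomposition into simplices is a variant of the one in \cite{MR}. Fully distributed sets, and the residue class argument that opens Lemma \ref{stable}, come from \cite{BS1,BS2}. Section 3 combines a passage to finer residue classes, as in \cite{Bu}, with a compression in the spirit of \cite{BL}.

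\section{Proof of Theorem \ref{main}(i)}

We use Freiman's theorem in the form given by Bilu \cite[Theorem 1.2]{Bi}. If $A\subset\Z^d$ is large and $|A+A|\leq K|A|$, then for each $s$ the set $A$ lies in a progression of dimension $O_K(1)$ and size $O_{K,s}(|A|)$, whose parametrization by a box is a Freiman isomorphism of order $s$. In the first lemma the $\lambda_i$ may have any signs, and $d=1$ is allowed.

\begin{lem}\label{cover}
Let $A\subset\Z^d$ be large, with $|\Lambda(A)|\leq K|A|$. Then $A$ is covered by $O_K(|A|/L)$ arithmetic progressions $R_i$ with the same difference and the same length $L$, where $L\to\infty$ with $|A|$. For each $1\leq h\leq\sum|\lambda_i|$, the sets $hR_i$ are pairwise disjoint.
\end{lem}
\begin{proof}
As $|\lambda_1\cdot A+\lambda_2\cdot A|\leq K|A|$, Pl\"unnecke's inequality \cite{TV} gives $|A+A|\leq K^2|A|$. Apply Bilu's theorem with $s=\sum|\lambda_i|$, and cut the box into segments parallel to its longest side.
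\end{proof}

If such an $A$ has rank $d$, then after a change of basis we may write $A=\bigcup_{x\in X}A_x\times\{x\}$, where $X\subset\Z^{d-1}$ has rank $d-1$ and the $A_x\subset\Z$ are nonempty. With $r=|X|$ we have
\begin{equation}\label{lines}
r=o(|A|),\qquad r\max_x|A_x|\leq K|A|.
\end{equation}
The second bound holds because $\Lambda(A)$ contains copies of $\lambda_1\cdot A_x$ on $r$ different lines. We call the part of $\Lambda(A)$ above a point of $\Z^{d-1}$ a {\em fibre}.

\begin{lem}\label{placing}
Let $X=\{x_1,\dots,x_r\}\subset\R^n$ have rank $n$, and suppose that some linear functional increases strictly along $x_1,\dots,x_r$. Let $J$ be the set of the $n+1$ indices $j$ for which $x_j$ is outside the affine span of its predecessors, and let $\Delta_0=\{x_j:j\in J\}$. There are affine bases $\Delta_j\subset X$, for $j\in[r]\setminus J$, such that $x_{j-1},x_j\in\Delta_j$ and the sets
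$$\conv\Delta_0,\qquad\conv\Delta_j\setminus\conv(\Delta_j\setminus\{x_j\})\quad(j\in[r]\setminus J)$$
are pairwise disjoint.
\end{lem}
\begin{proof}
We induct on $r$, the case $r=1$ being trivial. If $r\in J$, adjoin $x_r$ to every basis already constructed. The new sets are cones over the old ones, and the apex $x_r$ belongs only to the first.

If $r\notin J$, then $C=\conv\{x_1,\dots,x_{r-1}\}$ has dimension $n$. The functional shows that $x_{r-1}$ is a vertex of $C$, and that $x_r$ is outside the tangent cone of $C$ at this vertex. So $x_r$ lies strictly beyond some facet containing $x_{r-1}$. Let $\Delta_r$ consist of $x_r$ and $n$ affinely independent vertices of this facet, one of which is $x_{r-1}$. The new set misses $C$, which contains all the old ones.
\end{proof}

Until Section 5 the $\lambda_i$ are positive. The next result reduces our problem to one dimension with no loss in the error term.

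\begin{prop}\label{reduce}
Let $\beta>0$, and suppose that $\phi(P)\geq\beta|P|-C$ for all finite $P\subset\Z$. Then $|\Lambda(A)|\geq\beta|A|-O_{\beta,C}(1)$ for all finite $A\subset\Z^d$ of rank $d$.
\end{prop}
\begin{proof}
We may assume that $A$ is large and $|\Lambda(A)|\leq\beta|A|$, so \eqref{lines} holds with $K=\beta$. For a type $t$, let $F_{t,j}(P)$ be the union of the sets $\Lambda_{S_j}(P)$ over all partitions of type $t$, where $\Lambda_\emptyset(P)=\{0\}$. If $y_1,\dots,y_d\in X$, then the fibre above $\sum t_jy_j$ contains
$$V_j=\sum_{i<j}t_i\max A_{y_i}+F_{t,j}(A_{y_j})+\sum_{i>j}t_i\min A_{y_i}\qquad(1\leq j\leq d).$$
Since $\max V_j=\min V_{j+1}$, its size is at least
\begin{equation}\label{chain}
\sum_{j=1}^d\big(|F_{t,j}(A_{y_j})|-1\big).
\end{equation}

Apply Lemma \ref{placing} to $X$. For the basis $\Delta_0$, sum \eqref{chain} over all types. By symmetry the total is at least $\sum_{x\in\Delta_0}\phi(A_x)-O(1)$. For the basis $\Delta_j$, take $y_1=x_j$ and $y_2=x_{j-1}$, and sum over $t\in\cT$. The total is at least $\phi(A_{x_j})+|A_{x_{j-1}}|-O(1)$, where the second term comes from $t=(\lambda_1,\sigma-\lambda_1,0,\dots,0)$.

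No fibre has been used twice. Indeed, for a given basis distinct types give distinct points $\sum t_iy_i/\sigma$, and these lie in the corresponding set of Lemma \ref{placing}. Hence
$$|\Lambda(A)|\geq\beta|A|+\sum_{j\in[r]\setminus J}|A_{x_{j-1}}|-O_C(r).$$
If $r\leq2d\beta$ we are done. Otherwise the sum, which omits only $d$ of the lines, is at least $|A|/2$ by \eqref{lines}. This exceeds the error, as $r=o(|A|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For each $t\in\cT$ there is an $S\in\cF_t$ such that $g_S$ divides $g_{S'}$ for all $S'\in\cF_t$. The term of \eqref{c} indexed by $t$ is then $t_1/g_S=n_S$, and $|F_t(P)|\geq n_S|P|-O(1)$ by Theorem \ref{Sh}. Sum over $t$ and apply Proposition \ref{reduce}.
\end{proof}

\section{Proof of Theorem \ref{all}}

Let $T$ be the product of the numbers $\lambda(S)$ over nonempty $S\subset[k]$. A set is {\em fully distributed} (FD) modulo $m$ if it meets all residue classes modulo $m$. We call a finite $P\subset\Z$ {\em $M$-regular} if each nonempty set of the form $\{y\in\Z:x+My\in P\}$ is FD modulo $T$.

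\begin{lem}\label{level}
Let $P$ be $M$-regular. For $u\geq1$, let $Q_u$ be the union of the classes modulo $M$ that contain at least $u$ elements of $P$. Then $|P|=M\sum_u\delta(Q_u)$, and for $t\in\cT$,
$$|F_t(P)|\geq M\sum_ut_1\,\delta(F_t(Q_u))-O(M).$$
\end{lem}
\begin{proof}
The identity is clear. Since $g_S\mid t_1$ for $S\in\cF_t$, each $F_t(Q_u)$ is a union of classes modulo $Mt_1$. It suffices to show that every such class contains at least $u-O(1)$ elements of $F_t(P)$. We may then take the largest admissible $u$ for each class and add.

Choose an element $\sum_{i\in S}\lambda_ix_i$ of the class, with $S\in\cF_t$ and $x_i\in Q_u$. The sets $P_i=\{y:x_i+My\in P\}$ are FD modulo $T$ and have size at least $u$. We must find $u-O(1)$ multiples of $t_1$ in $\sum_{i\in S}\lambda_i\cdot P_i$.

Let $y$ be uniformly distributed on the subgroup of $(\Z/T\Z)^S$ defined by $\sum\lambda_iy_i\equiv0\pmod{t_1}$. This subgroup contains the diagonal. So each $y_i$ is uniform modulo $T$, and $z=\sum\lambda_iy_i$ is uniform on $t_1\Z/T\Z$. The class $z$ contains the sum of the nonempty sets
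$$\lambda_i\cdot\{v\in P_i:\lambda_iv\equiv\lambda_iy_i\pmod T\},$$
whose expected sizes are $\lambda_i|P_i|/T$. Using $|B+B'|\geq|B|+|B'|-1$, we find at least
$$\frac T{t_1}\Big(\sum_{i\in S}\frac{\lambda_i|P_i|}T-k\Big)\geq u-kT$$
multiples of $t_1$.
\end{proof}

We identify a periodic set with its closure in $\widehat\Z=\prod_p\Z_p$, so that $\delta$ becomes Haar measure. The sets of multiples are exactly the nonempty periodic sets that are closed under multiplication by $\widehat\Z$.

\begin{lem}\label{transfer}
Fix $\beta$ and weights $w_t\geq0$, and suppose that
\begin{equation}\label{hyp}
\sum_{t\in\cT}w_tt_1\,\delta(F_t(Q))\geq\beta\,\delta(Q)
\end{equation}
for every set of multiples $Q$. Then
\begin{itemize}
\item[(a)] $\sum_tw_t|F_t(P)|\geq\beta|P|-O(M)$ if $P$ is $M$-regular;
\item[(b)] $\sum_tw_t|F_t(P)|\geq\beta|P|-o(|P|)$ if $|\Lambda(P)|\leq K|P|$ with $K$ fixed.
\end{itemize}
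\end{lem}
\begin{proof}
We first extend \eqref{hyp} to all periodic sets. Fix a prime $p$, and write points of $\widehat\Z$ as $(x,y)$ with $x\in\Z_p$. Let $m_Q(y)$ be the measure of $\{x:(x,y)\in Q\}$. For $u\in(1/p,1]$ define the periodic set
$$Q^u=\{(x,y):m_Q(y)>0,\ u|x|_p\leq m_Q(y)\}.$$
If $u$ and $x$ are independent and uniform, then $u|x|_p$ is uniform on $(0,1]$. So the mean of $\delta(Q^u)$ over $u$ is $\delta(Q)$. If $S\in\cF_t$ and $(x_i,y_i)\in Q^u$ for $i\in S$, then
$$m_{F_t(Q)}\Big(\sum\lambda_iy_i\Big)\geq\max_i|\lambda_i|_p\,m_Q(y_i)\geq u\Big|\sum\lambda_ix_i\Big|_p.$$
Thus $F_t(Q^u)\subset F_t(Q)^u$, and the mean of $\delta(F_t(Q^u))$ is at most $\delta(F_t(Q))$. It follows that if \eqref{hyp} fails for $Q$, it fails for some $Q^u$.

The set $Q^u$ is closed under multiplication in the coordinate $p$. It is also closed under multiplication in any other coordinate in which $Q$ is, since such a multiplication cannot decrease $m_Q$. Treating the prime factors of a period of $Q$ in turn, we would reach a set of multiples that violates \eqref{hyp}. So \eqref{hyp} holds for all periodic sets, and (a) follows from Lemma \ref{level}.

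For (b), cover $P$ by the progressions $R_i$ of Lemma \ref{cover}. For each $t$ the sets $F_t(P\cap R_i)\subset t_1R_i$ are disjoint. Affine maps preserve $|F_t(\cdot)|$, so we may regard each $P\cap R_i$ as a set $P'\subset[L]$. Let $\nu_j$ be the proportion of classes modulo $T^j$ that meet $P'$. This sequence is nonincreasing, so for any $m\geq1$ there is a $0\leq j<m$ with $\nu_j-\nu_{j+1}\leq1/m$.

Put $M=T^j$. At most $MT/m$ classes modulo $M$ violate $M$-regularity, and each has at most $L/M+1$ elements of $P'$. Deleting them and applying (a) gives
$$\sum_tw_t|F_t(P')|\geq\beta|P'|-O(L/m+T^m).$$
The total error over the $O(|P|/L)$ progressions is $O(|P|/m+T^m|P|/L)$. As $L\to\infty$ and $m$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\gamma\geq1$ be the infimum of $\Phi(Q)/\delta(Q)$ over sets of multiples. If $\phi(P)\leq\gamma|P|$, then $|\Lambda(P)|\leq\gamma|P|$. So Lemma \ref{transfer}(b) gives $\phi(P)\geq(\gamma-\varepsilon)|P|-O_\varepsilon(1)$ for all finite $P$ and all $\varepsilon>0$. Proposition \ref{reduce} now gives the lower bound.

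It remains to show that $\gamma$ is attained. Let $Q$ be a set of multiples, let $p\nmid\lambda_1\cdots\lambda_k$, and put $Q_j=\Z_p\times\{y:(p^j,y)\in Q\}$. Among the points with $|x|_p=p^{-j}$, the set $Q$ agrees with $Q_j$, and $F_t(Q)$ contains $F_t(Q_j)$. Hence some nonempty $Q_j$ has a ratio no larger than that of $Q$. We may therefore take $B$ inside the semigroup $\mathcal S$ generated by $1$ and the $s$ primes dividing $\lambda_1\cdots\lambda_k$. If $s=0$ we are done.

Dilation preserves the ratio, so we may also assume $\gcd B=1$, and then $sQ=\Z$. If the ratio is at most $c(\lambda,d)$, then $\delta(\lambda_1\cdot Q+\lambda_2\cdot Q)\ll\delta(Q)$. Pl\"unnecke's inequality in a finite cyclic group then gives $1=\delta(sQ)\ll\delta(Q)$.

Take a minimizing sequence of such sets along which the indicator of $Q\cap\mathcal S$ converges pointwise. By Dickson's lemma the limit is the indicator of $Q_\infty\cap\mathcal S$, where $Q_\infty$ is a finite union of sets $b\Z$ with $b\in\mathcal S$. Since $\sum_{b\in\mathcal S}1/b<\infty$, we have $\delta(Q)\to\delta(Q_\infty)$, and this limit is positive. Eventually $Q_\infty\subset Q$, so $Q_\infty$ attains $\gamma$.
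\end{proof}

\section{Proof of Theorem \ref{main}(ii)}

By part (i) we may assume $k\geq4$. Let $Q$ be a set of multiples. Then $g_S\cdot Q\subset\Lambda_S(Q)$, so the excess
$$E_S=\delta(\Lambda_S(Q))-\delta(Q)/g_S$$
is nonnegative. We show that $Q$ can do better than $\Z$ on a single type only by an amount proportional to these excesses. When $d$ is large, the other types outweigh this saving.

\begin{lem}\label{product}
Let $I$ be a set of primes dividing $n_S$. There are sets $Y\subset\prod_{p\in I}\Z_p$ and $Y'\subset\prod_{p\notin I}\Z_p$ with
$$\delta(Q\,\triangle\,(Y\times Y'))\leq6kg_SE_S.$$
\end{lem}
\begin{proof}
Put $f_i=\lambda_i/g_S$ and $R=\sum_{i\in S}f_i\cdot Q\supset Q$. Then $\delta(R)=(1+\eta)\delta(Q)$, where $\eta\,\delta(Q)=g_SE_S$. Call a partition $(J_i)_{i\in S}$ of the primes {\em admissible} if no prime of $J_i$ divides $f_i$. One exists because the $f_i$ have no common factor.

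As $Q$ is closed under multiplication by $\widehat\Z$, any point that agrees on each part of an admissible partition with some point of $Q$ belongs to $R$. Let $\tau_J$ be the measure preserving map of $\widehat\Z^2$ that exchanges the $J$-coordinates of the two points. If $J$ is a part of an admissible partition, then $\tau_J(Q\times Q)\subset R\times R$. So $\tau_J(Q\times Q)$ differs from $Q\times Q$ in measure at most
$$2\min(1,2\eta+\eta^2)\,\delta(Q)^2\leq6\eta\,\delta(Q)^2.$$

A prime of $I$ divides $\sum f_i$, so it is coprime to at least two of the $f_i$ and can be moved out of any given part. Hence each $J_i\setminus I$ is also a part of an admissible partition. Let $\tau$ be the composition of the maps $\tau_{J_i\setminus I}$, which exchanges all coordinates outside $I$. Then $\tau(Q\times Q)$ differs from $Q\times Q$ in measure at most $6k\eta\,\delta(Q)^2$. For some $x'\in Q$, the section $\{x:(x,x')\in\tau(Q\times Q)\}$ therefore differs from $Q$ in measure at most $6k\eta\,\delta(Q)$. This section is a product of the required form.
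\end{proof}

\begin{lem}\label{deficit}
There is a $C_k$, depending only on $k$, such that for all $t\in\cT$,
$$\delta(F_t(Q))\geq\delta(F_t(\Z))\,\delta(Q)-C_k\sum_{S\in\cF_t}E_S.$$
\end{lem}
\begin{proof}
Let $E=\sum_{S\in\cF_t}E_S$. Let $g\leq g'$ be positive divisors of $t_1$, with $g_S\mid g$ for some $S\in\cF_t$, and let $l$ be their least common multiple. The primes that divide $g'$ to a higher power than $g$ all divide $t_1/g_S=n_S$. Let $Q'=Y\times Y'$ be given by Lemma \ref{product} for this set of primes. Then $g\cdot Q'\cap g'\cdot Q'$ lies in $(g'\cdot Y)\times(g\cdot Y')$, which has measure $\delta(Q')/l$. Consequently
$$\delta(g\cdot Q\cap g'\cdot Q)\leq\frac{\delta(Q)}l+\frac3g\,\delta(Q\,\triangle\,Q')\leq\delta(l\cdot Q)+18kE.$$
Also $l\cdot Q\subset g\cdot Q\cap g'\cdot Q$. By induction, the intersection of any $m$ of the sets $g_S\cdot Q$, $S\in\cF_t$, differs from $l\cdot Q$ in measure at most $18kmE$, where $l$ is now the least common multiple of these $g_S$. Since $F_t(Q)\supset\bigcup_Sg_S\cdot Q$ and $|\cF_t|\leq2^k$, the lemma follows on comparing the inclusion--exclusion formulae for $\bigcup_Sg_S\cdot Q$ and $\bigcup_Sg_S\Z$.
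\end{proof}

Call $t$ {\em pure for $S$} if it is the type of a partition $(S,S_2,\dots,S_d)$ with $|S_j|\leq1$ for all $j\geq2$. In that case
\begin{equation}\label{pure}
F_t(P)=\Lambda_S(P)\quad\text{for every }P\subset\Z.
\end{equation}
Indeed, let $(S_1',\dots,S_d')$ also have type $t$, and suppose that $e\in S_1'\setminus S$. Then $S_j=\{e\}$ for some $j\geq2$, and $\lambda(S_j')=\lambda_e$. Exchanging $e$ with the elements of $S_j'$ preserves the type and can only enlarge $\Lambda_{S_1'}(P)$. It also increases the number of $j\geq2$ with $S_j'=S_j$. So we eventually reach $S_1'\subset S$, and then $S_1'=S$ by positivity.

\begin{prop}\label{slack}
If $d\geq d_0(k)$, then every set of multiples satisfies
$$\Phi(Q)\geq c(\lambda,d)\,\delta(Q)+(\lambda_1+\lambda_2)E_{\{1,2\}}.$$
\end{prop}
\begin{proof}
Consider the contribution of each type to $\Phi(Q)-c(\lambda,d)\delta(Q)$. A type that is pure for $S$ contributes exactly $\lambda(S)E_S$, by \eqref{pure}. At least $\binom{d-1}{k-|S|}$ types are pure for $S$, and each type is pure for at most $2^k$ sets. To the remaining types we apply Lemma \ref{deficit}. At most $k^2d^{k-|S|-1}$ of them have $S\in\cF_t$, since two elements outside $S$ must share a part. Hence
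$$\Phi(Q)-c(\lambda,d)\delta(Q)\geq\sum_{S\neq\emptyset}\Big(2^{-k}\binom{d-1}{k-|S|}-C_kk^2d^{k-|S|-1}\Big)\lambda(S)E_S.$$
For $d$ large in terms of $k$, every bracket is nonnegative, and those with $|S|=2$ are at least $1$.
\end{proof}

In particular $\gamma(\lambda,d)=c(\lambda,d)$. To bring the error down to $O(1)$ we need an inverse result for two dilates. Let $a,b$ be coprime positive integers. We work with sequences of finite sets $P\subset\Z$ with $N=|P|\to\infty$, and suppress the index. Call $P$ {\em tight} if $|a\cdot P+b\cdot P|\leq(a+b+o(1))N$, and {\em reduced} if $P-P$ generates $\Z$.

\begin{lem}\label{stable}
If $P$ is tight and reduced, then it is eventually $ab$-regular.
\end{lem}
\begin{proof}
{\em Step 1.} Let $U$ and $V$ run over the nonempty intersections of $P$ with classes modulo $b$ and modulo $a$, respectively, and write $C=U\cap V$. The sets $a\cdot U+b\cdot V$ are pairwise disjoint. Each contains $a\cdot C+b\cdot C$, which has at least $(a+b)|C|-O(1)$ elements by Theorem \ref{Sh}. Since the sets $C$ partition $P$, tightness gives
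\begin{equation}\label{tight}
|a\cdot U+b\cdot V|=|a\cdot C+b\cdot C|+o(N)=(a+b)|C|+o(N).
\end{equation}
Thus $(a+b)|C|\geq\max(|U|,|V|)-o(N)$. Taking the largest $V$ shows that every $|U|\gg N$, and it follows that every $|C|\gg N$. So each $C$ is tight, and any subset of $a\cdot U+b\cdot V$ of size $\gg N$ eventually meets $a\cdot C+b\cdot C$.

{\em Step 2.} We show that $C'=(C-\min C)/ab$ is reduced, FD modulo $a$ and FD modulo $b$. Let $x\in C$, and let $U'$ be any of the parts modulo $b$. The set $ax+b\cdot(U'\cap V)$ meets $a\cdot C+b\cdot C$. This gives $x',y'\in C$ and $y\in U'$ with
$$a^2\,\frac{x'-x}{ab}=y-y'.$$
So modulo $b$, the set $a^2\cdot C'$ is invariant under translation by the class of $U'-U$. These classes generate $\Z/b\Z$, as $P$ is reduced. Hence $C'$ is FD modulo $b$, and by symmetry modulo $a$.

If $C'$ is not reduced, then $C$ must lie in one class modulo a prime $\ell\nmid ab$. For $u\in U$, the set $au+b\cdot C$ meets $a\cdot C+b\cdot C$, so $U$ lies in that class too. Similarly so does $V$. The same argument applied to $U'\cap V$ puts every $U'$ in that class, which is impossible since $P$ is reduced.

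{\em Step 3.} We show that if $P$ is in addition FD modulo $a$ and modulo $b$, then it is eventually FD modulo $T$. Applying this to each $C'$ proves the lemma.

Now there are $b$ sets $U$ and $a$ sets $V$, so $\sum_{U,V}(|U|+|V|)=(a+b)N$. By tightness, $X=(U-\min U)/b$ and $Y=(V-\min V)/a$ satisfy
$$|X+Y|=|a\cdot U+b\cdot V|=|X|+|Y|+o(N).$$
The set $X$ is FD modulo $a$ by Step 1, and it contains a translate of $a\cdot C'$. So $X$ is reduced, and likewise $Y$ is reduced.

Let $\bar X,\bar Y$ be the images modulo $T$. By symmetry assume $|\bar X|\geq|\bar Y|$. Let $Y_0$ be the largest intersection of $Y$ with a class modulo $T$. Splitting $X$ into classes gives
$$|X+Y_0|\geq|X|+|\bar X||Y_0|-T\geq|X|+|Y|-T.$$
Hence $|\bar X||Y_0|=|Y|+o(N)$. This forces $|\bar X|=|\bar Y|$, and it forces each class of $\bar Y$ to contain $\gg N$ elements of $Y$. Moreover, $X+Y_0$ contains all but $o(N)$ elements of $X+Y$. Therefore $\bar X+\bar Y=\bar X+\bar Y_0$. As $Y$ is reduced, $\bar X$ is all of $\Z/T\Z$, and then so is $\bar Y$. This holds for all $U$ and $V$, so $P$ is FD modulo $bT$.
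\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $c=c(\lambda,d)$. By Proposition \ref{reduce}, it is enough to rule out a sequence of sets with $c|P|-\phi(P)\to\infty$. We may take these sets to be reduced. Note that $|\Lambda(P)|\leq\phi(P)\leq c|P|$.

Write $\lambda_1/\lambda_2=a/b$ in lowest terms, and let $t^*$ be pure for $\{1,2\}$. By \eqref{pure} and Proposition \ref{slack}, inequality \eqref{hyp} holds with $\beta=c-a-b$, $w_{t^*}=0$ and all other weights equal to $1$. Lemma \ref{transfer}(b) gives
$$\phi(P)-|a\cdot P+b\cdot P|\geq(c-a-b)|P|-o(|P|).$$
So $P$ is tight, and by Lemma \ref{stable} it is eventually $ab$-regular. Now Lemma \ref{transfer}(a), with $\beta=c$ and all weights equal to $1$, gives $\phi(P)\geq c|P|-O(1)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{signs}}

A statement holds for {\em generic} $\lambda$ if it holds outside the zero set of a nonzero polynomial depending only on $k$ and $d$. For example, generic $\lambda$ have distinct subset sums. Let $c$ be the right side of \eqref{cdist}, and put $n=d-1$. We may assume that $A$ is large and $|\Lambda(A)|\leq c|A|$, and we use the notation of \eqref{lines}. When there are few lines, we transfer the problem to positive coefficients.

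\begin{lem}\label{few}
Let $r_0$ depend only on $k$ and $d$. If $\lambda$ is generic and $r\leq r_0$, then $|\Lambda(A)|\geq c|A|-O(1)$.
\end{lem}
\begin{proof}
Write $X=\{x_1,\dots,x_r\}$. To each pair $u,v\in[r]^k$ with $\sum\lambda_ix_{u_i}=\sum\lambda_ix_{v_i}$, associate the equation $\sum z_i(\xi_{u_i}-\xi_{v_i})=0$ in $\xi\in\R^r$. Let $M(z)$ be the matrix of this system. There are finitely many possible matrices. So for generic $z$ each of them has its largest possible rank, and the same is true after appending any one equation $\xi_i=\xi_j$. Choose a generic $\lambda'$ with positive entries.

The kernel of $M(\lambda)$ contains the constants and the $n$ coordinate functions of $X$. Thus it has dimension at least $n+1$, and it lies in no hyperplane $\xi_i=\xi_j$. By the equality of ranks, the kernel of $M(\lambda')$ also has these two properties. Choose $n$ of its vectors that are independent modulo the constants, the first having distinct entries. They are the coordinates of distinct points $x_1',\dots,x_r'$ forming a set $X'$ of rank $n$. Tuples in $[r]^k$ with different $\lambda'$-sums in $X'$ have different $\lambda$-sums in $X$.

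Relabel the points and apply Lemma \ref{placing} to $X'$. Take all $k$-tuples from $\Delta_0$, and all $k$-tuples from $\Delta_j$ in which $x_j'$ occurs. Since $\lambda'$ is positive with distinct subset sums, their $\lambda'$-sums are distinct. They therefore give distinct fibres of $\Lambda(A)$.

If $x$ occupies the set of positions $S_x$ in a tuple, then by Theorem \ref{Sh} the fibre has at least $\sum_xn_{S_x}|A_x|-O(1)$ elements, where $n_\emptyset=0$. For each $x$ and each nonempty $S$, at least $n^{k-|S|}$ of our tuples have $S_x=S$. Adding up proves the lemma.
\end{proof}

When there are many lines we use expansion, together with the following standard fact. Let a torsion-free abelian group act freely on a set containing a finite set $X$, and let $1\leq v\leq|X|/2$. Then
\begin{equation}\label{periods}
\#\{g:|gX\setminus X|\leq v\}\leq9v.
\end{equation}
To see this, call the set $D$ and put $h=\lfloor|X|/2v\rfloor\geq|X|/4v$. There are at least $h(|D|-1)$ products of $h$ elements of $D$, and each satisfies $|gX\cap X|\geq|X|/2$. But at most $2|X|$ elements have this property, because $\sum_g|gX\cap X|\leq|X|^2$.

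\begin{lem}\label{expand}
For each $K\geq1$ there are $r_1$ and a finite set $\Theta$, depending only on $K$, with the following property. If $\theta\in\Q\setminus\Theta$ and $W\subset X\subset\Q^n$ are finite, with $|W|\geq2$ and $|X|\geq r_1$, then
$$|(\theta\cdot W+(1-\theta)\cdot X)\setminus X|\geq K|W|.$$
\end{lem}
\begin{proof}
In this proof constants depend only on $K$. Suppose that the inequality fails, with $\rho=1-\theta\notin\{0,\pm1\}$. For an invertible affine map $g$ put $\|g\|=|gX\setminus X|$. This is subadditive and invariant under inversion. The maps $g_w(x)=\theta w+\rho x$, $w\in W$, have $\|g_w\|\leq K|W|$. For $j\in\Z$, the translation by $\rho^j\theta(w-w')$ equals $g_w^j(g_wg_{w'}^{-1})g_w^{-j}$, so its norm is at most $(2|j|+2)K|W|$.

Choose a prime $p$ and $\tau\in\{\rho,\rho^{-1}\}$ with $|\tau|_p<1$. Let $e\in W-W$ have the largest $p$-adic norm, and fix $w_0\in W$. By the ultrametric inequality, the set
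$$\theta\cdot\big(\{0,e\}+\{0,\tau e\}+\dots+\{0,\tau^{m-1}e\}+\tau^m\cdot(W-w_0)\big)$$
has $2^m|W|$ elements. Translation by any of them has norm at most $v=(m+1)(m+2)K|W|$. Fix $m$ with $2^m>9(m+1)(m+2)K$. Then \eqref{periods} forces $v>|X|/2$. Hence $|W|\gg|X|$, and $|W+\alpha\cdot W|\ll|W|$ for $\alpha=\rho/\theta$.

Put $V=2W-2W$. The Pl\"unnecke--Ruzsa and triangle inequalities give $|W+W|\ll|W|$ and $|V+\alpha\cdot V+W|\ll|W|$. By Ruzsa's covering lemma, $V+\alpha\cdot V\subset V+Z$ with $|Z|<H$, for an integer $H$ depending only on $K$; see \cite{TV} for these tools. Iterating,
$$|V+\alpha\cdot V+\dots+\alpha^j\cdot V|\leq(H-1)^j|V|\qquad(j\geq1).$$
By the Bogolyubov--Ruzsa lemma \cite[Theorem 1.1]{Sa}, $V$ contains a proper progression of dimension $O(1)$ and size $\gg|W|$. For large $r_1$ it therefore contains an arithmetic progression of length $H$.

Suppose that the numerator or denominator of $\alpha$, in lowest terms, is at least $H$ in absolute value. By the rational root theorem, the numbers $\sum_{i\leq j}c_i\alpha^i$ with integers $0\leq c_i<H$ are distinct. So $H^{j+1}\leq(H-1)^j|V|$ for all $j$, which is false. This leaves finitely many values of $\alpha$, and hence of $\theta$.
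\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
By Lemma \ref{few} we may assume that $r$ is large in terms of $k$ and $d$. Order $X$ so that $|A_{x_1}|\geq\dots\geq|A_{x_r}|$, translate so that $x_1=0$, and put $W_m=\{x_1,\dots,x_m\}$. For $\emptyset\neq S\subsetneq[k]$ let
$$Z_{m,S}=\big(\lambda(S)\cdot W_m+\Lambda_{[k]\setminus S}(X)\big)\setminus\sigma\cdot X.$$
By Theorem \ref{Sh}, the fibre above a point of $Z_{m,S}$ has at least $n_S|A_{x_m}|-O(1)$ elements. We will choose $n^{k-|S|}$ points from each $Z_{m,S}$, and one more when $m\geq2$, all distinct. For each $m$ this requires at most $K=2d^k$ points.

First let $m=1$. If $|S|\leq k-2$, then $|Z_{1,S}|\geq(2r-1)-r\geq K$. If $S=[k]\setminus\{i\}$, then $|Z_{1,S}|=|\theta_i\cdot X\setminus X|$ with $\theta_i=\lambda_i/\sigma$. As $\theta_i\notin\{0,\pm1\}$, each line through $0$ that meets $X\setminus\{0\}$ contains a point of $\theta_i\cdot X\setminus X$. So $|Z_{1,S}|\geq n$.

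Moreover, at most one $i$ has $|\theta_i\cdot X\setminus X|<K$. Suppose that $i$ and $j$ both did, and put $h=36K$. For generic $\lambda$, the $(h+1)^2$ positive rationals $\theta_i^{2u}\theta_j^{2v}$, $0\leq u,v\leq h$, are distinct. Each moves at most $4hK$ points out of $X\setminus\{0\}$. This contradicts \eqref{periods} for the action of $\Q_{>0}$ on $\Q^n\setminus\{0\}$. So the points for $m=1$ can be chosen greedily, starting with the exceptional $i$ if there is one.

For $m\geq2$ and generic $\lambda$, Lemma \ref{expand} with $\theta=\lambda(S)/\sigma$ gives $|Z_{m,S}|\geq Km$. So we can continue greedily for $m=2,\dots,r$.

Finally, the fibre above $\sigma x$ has at least $n_{[k]}|A_x|-O(1)$ elements for each $x\in X$. Adding up all these fibres, we obtain
$$|\Lambda(A)|\geq c|A|+\big(|A|-|A_{x_1}|\big)-O(r).$$
If $r\leq2c$ we are done. Otherwise \eqref{lines} gives $|A_{x_1}|\leq|A|/2$ and $r=o(|A|)$, so the second term exceeds the error.
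\end{proof}

\end{document}
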